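\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal partitions for higher eigenvalues]{A direct proof of extremality
and regularity for optimal partitions involving higher Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded domain. Ramos, Tavares and Terracini proved
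that $F(\lambda_{k_1}(\omega_1),\dots,\lambda_{k_m}(\omega_m))$ is minimized by an
open partition of $\Omega$ with Lipschitz eigenfunctions, an extremality
condition, and interfaces of class $C^{1,\alpha}$ off a set of codimension two.
We give a short proof that uses no approximating problem, no boundary Harnack
principle and no stratification, and that applies to every minimizer. In the
plane, we show that the equal angle property holds when the sign changes of
eigenfunctions inside the cells are counted, and can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and connected, and fix positive
integers $m,k_1,\dots,k_m$. We write $\lambda_k(\omega)$ for the $k$-th Dirichlet
eigenvalue of an open set $\omega$, and $\mathcal P_m(\Omega)$ for the family of
$m$-tuples of disjoint open subsets of $\Omega$. This paper concerns the problem
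\begin{equation}\label{eq:P}
\inf_{(\omega_1,\dots,\omega_m)\in\mathcal P_m(\Omega)}
F\big(\lambda_{k_1}(\omega_1),\dots,\lambda_{k_m}(\omega_m)\big),
\end{equation}
under the following hypotheses:
\begin{enumerate}
\item[(F1)] $F\in C^1((0,\infty)^m)$, and all its partial derivatives are positive;
\item[(F2)] $F\to+\infty$ when one variable tends to $+\infty$ and the others stay fixed.
\end{enumerate}

Quasi-open minimizers exist by a theorem of Bucur, Buttazzo and Henrot \cite{BBH}.
For first eigenvalues, open and regular minimizers were obtained by Conti,
Terracini and Verzini \cite{CTV} and by Caffarelli and Lin \cite{CL1,CL2}; see also
\cite{TT} and the survey \cite{OV}. Higher eigenvalues may be multiple, and their
eigenfunctions change sign. This case was settled by Ramos, Tavares and Terracini
\cite{RTT}, and our purpose is to give a simpler proof of their two main theorems.
The first provides existence and the extremality condition.

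\begin{theorem}\label{thm:A}
Problem \eqref{eq:P} has a solution $(\omega_1,\dots,\omega_m)$ with the following
properties. For each $i$ there are an index $1\le l_i\le k_i$, numbers $a^i_j>0$
and $L^2$-orthonormal eigenfunctions $u^i_j\in H^1_0(\omega_i)$, $l_i\le j\le k_i$,
with eigenvalue
\[
\Lambda_i:=\lambda_{l_i}(\omega_i)=\dots=\lambda_{k_i}(\omega_i).
\]
Extended by zero, they are locally Lipschitz in $\Omega$. They are Lipschitz in
$\R^N$ if $\Omega$ satisfies a uniform exterior ball condition. Set
\begin{equation}\label{eq:U}
U^i=\Big(\sqrt{a^i_j}\,u^i_j\Big)_{l_i\le j\le k_i},\qquad
U=(U^1,\dots,U^m),\qquad \Psi=\sum_i\Lambda_i|U^i|^2 .
\end{equation}
Then, for $x_0\in\Omega$ and $0<r<\dist(x_0,\partial\Omega)$, the function
$E(r)=r^{2-N}\int_{B_r(x_0)}(|\nabla U|^2-\Psi)$ satisfies
\begin{equation}\label{eq:E}
E'(r)=\frac2{r^{N-2}}\int_{\partial B_r(x_0)}|\partial_rU|^2
-\frac2{r^{N-1}}\int_{B_r(x_0)}\Psi .
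\end{equation}
\end{theorem}

The second theorem describes the free boundary.

\begin{definition}
A partition in $\mathcal P_m(\Omega)$ is \emph{regular} if
$\Gamma=\Omega\setminus\bigcup_i\omega_i$ has Hausdorff dimension at most $N-1$
and contains a relatively open set $\cR$ such that
$\dim_{\cH}(\Gamma\setminus\cR)\le N-2$ and $\cR$ is locally a $C^{1,\alpha}$
hypersurface separating two different cells, for some $\alpha\in(0,1)$.
\end{definition}

\begin{theorem}\label{thm:B}
The partition of Theorem \ref{thm:A} is regular, and $\omega_i$ is the interior
of $\Omega\cap\overline{\{U^i\ne0\}}$. If $\omega_i$ and $\omega_j$ are the cells
adjacent to $x_0\in\cR$, then
\begin{equation}\label{eq:refl}
\lim_{\omega_i\ni x\to x_0}|\nabla U^i(x)|^2
=\lim_{\omega_j\ni x\to x_0}|\nabla U^j(x)|^2\ne0 .
\end{equation}
If $N=2$, the set $\Gamma\setminus\cR$ is locally finite. From each of its points
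$x_0$ there issue $\nu\ge3$ rays, with equal angles $2\pi/\nu$, which form the zero
set of every blow-up of $U$ at $x_0$. Near $x_0$, $\Gamma$ consists of finitely
many $C^1$ arcs ending at $x_0$ and tangent to distinct rays. Across each remaining
ray, a $\Lambda_i$-eigenfunction changes sign inside its cell $\omega_i$. When all
$k_i=1$, no ray remains.
\end{theorem}

\begin{remark}
Two points are worded differently from the arXiv version of \cite{RTT}, because
their literal readings are false.

(a) Lipschitz continuity up to $\partial\Omega$ requires a hypothesis on $\Omega$,
as one sees by taking $m=k_1=1$ and an L-shaped domain.

(b) The definition of a regular planar partition in \cite{RTT} asks that the arcs
of $\Gamma$ themselves meet with equal angles. Tavares and Zilio \cite{TZ} omit this
clause, and doubt it on numerical grounds for a related cost. In the Appendix we
give an instance of \eqref{eq:P} in which it fails for every minimizer.
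\end{remark}

\begin{remark}
The proof shows that \emph{every} solution of \eqref{eq:P} coincides almost
everywhere with a partition as above, and that
$\sum_ja^i_j=\partial_iF(\Lambda_1,\dots,\Lambda_m)$. The regularity of all
minimizers was raised as a question in \cite{RTT}. It was proved in \cite{TZ} for
costs that are strictly increasing in each of $\lambda_1,\dots,\lambda_{k_i}$.
\end{remark}

\section{Strategy of the proofs and intermediate results}

In \cite{RTT}, $\lambda_k$ is replaced by $(\lambda_1^p+\dots+\lambda_k^p)^{1/p}$
and disjointness by a competition term. Both limits require uniform H\"older
bounds. The free boundary is then studied through a frequency gap, Reifenberg
flatness and the boundary Harnack principle. Finally, the optimality of the limit
rests on $\gamma$-convergence and on a stratification of the singular set. The
later papers \cite{STTZ,TZ} extend this approach. We work with the minimizer
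itself, and reduce everything to the following scale invariant class.

\begin{definition}
Let $D\subset\R^n$, $n\ge3$, be open and connected. Consider a nonzero map
$V=(V^1,\dots,V^m)$ whose \emph{phases} $V^i$ belong to $H^1_\loc(D;\R^{d_i})$.
Let $K_i$ be the support of $V^i$ in $D$, and put
\[
\Gamma(V)=\bigcup_{i\ne j}K_i\cap K_j,\quad
O_i=D\setminus\bigcup_{j\ne i}K_j,\quad
T_V=2\nabla V^T\nabla V-|\nabla V|^2I .
\]
We write $V\in\cS(D)$ if, with derivatives in the sense of distributions,
\begin{enumerate}
\item[(S1)] $|V^i||V^j|=0$ a.e.\ for $i\ne j$;
\item[(S2)] $\Delta|V^i|^2=2|\nabla V^i|^2$ for every $i$;
\item[(S3)] $\dv T_V=0$;
\item[(S4)] $V$ is harmonic in $D\setminus\Gamma(V)=\bigcup_iO_i$.
\end{enumerate}
\end{definition}

Put $h(x,r)=\fint_{B_r(x)}|V|^2$. A \emph{blow-up} of $V$ at $x$ is a limit of
$V_{x,r}=V(x+r\,\cdot)/\sqrt{h(x,r)}$ along a sequence $r\to0$. A
\emph{two-plane map} has two nonzero phases, of the form $a\,(p\cdot x)^+$ and
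$b\,(p\cdot x)^-$, with $|a|=|b|=1$ and $p\ne0$. Let $\cR(V)$ be the set of points
of $\Gamma(V)$ at which some blow-up is a two-plane map, and let
$\Sigma(V)=\Gamma(V)\setminus\cR(V)$.

\begin{theorem}\label{thm:S}
Let $V\in\cS(D)$.
\begin{enumerate}
\item[(i)] $V\ne0$ a.e., and $\sup_{B_{R/4}(x)}|\nabla V|^2\le C(n)R^{-2}h(x,R)$
whenever $B_R(x)\Subset D$.
\item[(ii)] The set $\{V^j\neq0\}$ has positive lower density at every point of $K_j$.
\item[(iii)] Near each $x\in\cR(V)$, the set $\Gamma(V)$ is a $C^{1,\alpha}$
hypersurface, contained in $\cR(V)$, which separates two different sets $O_i,O_j$.
There is a normal vector $p\ne0$ at $x$ such that
$\nabla V^T\nabla V\to p\otimes p$ as $x$ is approached from either side.
\item[(iv)] $\dim_\cH\Sigma(V)\le n-2$.
\end{enumerate}
\end{theorem}

The proof has four ingredients.

\emph{Weights by convex separation} (Section \ref{sec:ext}). We relax
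\eqref{eq:P} to measurable sets, as in \cite{TZ}. The $u^i_j$ and $a^i_j$ then come
from the Hahn--Banach argument used for extremal metrics and smooth extremal
domains by Nadirashvili \cite{Na} and by El Soufi and Ilias \cite{EI}. Written with
interior variations, it requires no regularity.

\emph{Two extra variables} (Section \ref{sec:ext}). These turn $U$ into an element
of $\cS(\Omega\times\R^2)$ and remove all lower order terms. One exponential
variable is classical, and appears in the appendix of \cite{RTT}. We add an
oscillating one, so that stationarity survives when the $\Lambda_i$ differ.

\emph{A clean-up lemma at all frequencies} (Section \ref{sec:clean}). A phase that
is present near a point carries a fixed share of the mass at all small scales.
This yields (i) and (ii), and (ii) replaces the stratification. The lemma extends
those for points of frequency one in \cite{GS,CKL,RTT}, using the link between
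doubling and smallness of sublevel sets found by Garofalo and Lin \cite{GL}.

\emph{Harmonic approximation} (Section \ref{sec:reg}). Linearizing (S3) gives an
excess decay in the manner of De Giorgi and Allard. Wang \cite{Wa} used this idea
for a competing system of two scalar equations. For vector phases it replaces the
boundary Harnack principle, and no frequency gap is needed.

Section \ref{sec:end} deduces Theorems \ref{thm:A} and \ref{thm:B}. We use only
textbook results.

\medskip
\noindent\textbf{Notation.} The rows of $\nabla V$ are the gradients of the
components of $V$. Constants may depend on $n$ and on the $d_i$. By mollification,
(S2) and (S3) may be tested with compactly supported Lipschitz functions. By (S2),
each $|V^i|^2$ is subharmonic, and a local $L^2$ bound on $V$ gives a local $H^1$
bound.

\section{Existence and extremality conditions}\label{sec:ext}

\subsection{The relaxed problem}
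For a measurable set $A\subset\Omega$, let $\widetilde H(A)$ be the closed subspace
of $H^1_0(\Omega)$ formed by the functions that vanish a.e.\ outside $A$. Let
$\tilde\lambda_k(A)$ be the $k$-th min-max value of the Rayleigh quotient on
$\widetilde H(A)$, or $+\infty$ if the dimension is less than $k$. The spectral
theorem provides corresponding orthonormal eigenfunctions:
\begin{equation}\label{eq:weak}
u_k\in\widetilde H(A),\qquad
\int\nabla u_k\cdot\nabla v=\tilde\lambda_k(A)\int u_kv
\quad\text{for all }v\in\widetilde H(A).
\end{equation}
If $A$ is open, then $\tilde\lambda_k(A)\le\lambda_k(A)$.

\begin{lemma}\label{lem:exist}
The cost $F(\tilde\lambda_{k_1}(A_1),\dots,\tilde\lambda_{k_m}(A_m))$ has a
minimizer among $m$-tuples of a.e.\ disjoint measurable subsets of $\Omega$.
\end{lemma}

\begin{proof}
All eigenvalues are at least $\lambda_1(\Omega)$, so by (F1) and (F2) they are
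bounded along a minimizing sequence. Along a subsequence, the first $k_i$
eigenfunctions of the $i$-th set converge weakly in $H^1_0$, strongly in $L^2$ and
a.e. Their limits are orthonormal. Let $A_i$ be the set where they do not all
vanish. The $A_i$ are a.e.\ disjoint, and by weak lower semicontinuity
$\tilde\lambda_{k_i}(A_i)$ does not exceed the lower limit of the corresponding
eigenvalues.
\end{proof}

\subsection{Selection of eigenfunctions and weights}
Fix any minimizer $(A_1,\dots,A_m)$, and put $\Lambda_i=\tilde\lambda_{k_i}(A_i)$
and $F_i=\partial_iF(\Lambda_1,\dots,\Lambda_m)>0$.

\begin{proposition}\label{prop:ext}
For each $i$ there are an index $l_i\le k_i$ with
$\tilde\lambda_{l_i}(A_i)=\Lambda_i$, orthonormal $\Lambda_i$-eigenfunctions
$u^i_j\in\widetilde H(A_i)$, and numbers $a^i_j>0$ with sum $F_i$
$(l_i\le j\le k_i)$, such that $U$ and $\Psi$, defined by \eqref{eq:U}, satisfy
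in $\Omega$
\begin{equation}\label{eq:EL}
\Delta|U^i|^2=2|\nabla U^i|^2-2\Lambda_i|U^i|^2,\qquad \dv(T_U+\Psi I)=0 .
\end{equation}
If $k_i=1$, we may take $u^i_1\ge0$.
\end{proposition}

\begin{proof}
Choose the first $k_i$ eigenfunctions of $A_i$, the first of them nonnegative. Let
$\mathcal F_i$ be their span, and $\mathcal E_i$ the span of those whose eigenvalue
is $\Lambda_i$. Given $Y\in C^\infty_c(\Omega;\R^N)$, the map $\phi_t(x)=x+tY(x)$ is
a diffeomorphism of $\Omega$ for small $t>0$. For a unit vector
$u\in\mathcal F_i$, put $R(u)=\int|\nabla u|^2$. A change of variables shows that
the Rayleigh quotient of $u\circ\phi_t^{-1}\in\widetilde H(\phi_t(A_i))$ is
\[
R(u)+t\int\Big[\big(|\nabla u|^2-R(u)u^2\big)\dv Y
-2\,DY\nabla u\cdot\nabla u\Big]+O(t^2),
\]
uniformly in $u$. Let $q^i_Y$ be the quadratic form on $\mathcal E_i$ given by this
integral, with $\Lambda_i$ in place of $R(u)$. As $t\to0$, the maximizers of the
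quotient accumulate in $\mathcal E_i$. Hence
\[
\tilde\lambda_{k_i}(\phi_t(A_i))\le\Lambda_i
+t\max_{u\in\mathcal E_i,\ \|u\|_2=1}q^i_Y(u)+o(t).
\]
Minimality and (F1) now give
\begin{equation}\label{eq:max}
\sum_iF_i\max_{u\in\mathcal E_i,\ \|u\|_2=1}q^i_Y(u)\ge0\qquad\text{for every }Y.
\end{equation}

Identify quadratic forms on $\mathcal E_i$ with symmetric operators, paired by the
trace. The tuples $(q^1_Y,\dots,q^m_Y)$ form a finite-dimensional linear space $L$.
The tuples $(P_1,\dots,P_m)$ with $P_i\ge0$ and $\operatorname{tr}P_i=F_i$ form a
compact convex set $\mathcal K$. By \eqref{eq:max},
$\max_{P\in\mathcal K}\langle P,q\rangle\ge0$ for every $q\in L$. So no hyperplane
strictly separates $0$ from the orthogonal projection of $\mathcal K$ on $L$, and
some $P\in\mathcal K$ is orthogonal to $L$.

Let the $a^i_j$ be the positive eigenvalues of $P_i$, and the $u^i_j$ corresponding
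orthonormal eigenvectors. Their number lies between $1$ and $\dim\mathcal E_i$, so
they can be indexed as stated. The relation $\sum_{i,j}a^i_jq^i_Y(u^i_j)=0$ is the
second identity in \eqref{eq:EL}. The first follows from \eqref{eq:weak} with
$v=\varphi u^i_j$, $\varphi\in C_c^\infty(\Omega)$.
\end{proof}

\subsection{Removing the lower order terms}
Fix $\kappa>0$ with $\kappa^2\ge\max_i\Lambda_i$. Identifying $\mathbb C$ with
$\R^2$, define
\begin{equation}\label{eq:lift}
V^i(x,s,t)=e^{\kappa s}\,e^{\mathrm i t\sqrt{\kappa^2-\Lambda_i}}\,U^i(x),
\qquad (x,s,t)\in\Omega\times\R^2 .
\end{equation}

\begin{lemma}\label{lem:lift}
The map $V$ satisfies {\rm(S1)--(S3)}.
\end{lemma}

\begin{proof}
(S1) is clear. We have $|V^i|^2=e^{2\kappa s}|U^i|^2$ and
\[
|\nabla V^i|^2=e^{2\kappa s}\big(|\nabla U^i|^2+(2\kappa^2-\Lambda_i)|U^i|^2\big),
\]
so (S2) follows from the first identity in \eqref{eq:EL}. The tensor $T_V$ does not
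depend on $t$, and its $xt$ and $st$ blocks vanish. Its $xx$, $xs$ and $ss$ blocks
are $e^{2\kappa s}$ times
\[
T_U+(\Psi-2\kappa^2|U|^2)I,\qquad \kappa\nabla|U|^2,\qquad \Psi-|\nabla U|^2 .
\]
Thus the components of $e^{-2\kappa s}\dv T_V$ are $\dv(T_U+\Psi I)$,
$\kappa(\Delta|U|^2+2\Psi-2|\nabla U|^2)$ and $0$. They vanish by \eqref{eq:EL}.
\end{proof}

\section{Clean-up and Lipschitz continuity}\label{sec:clean}

\subsection{Almgren's monotonicity formula}
We use a frequency built on solid integrals, as in \cite{Ku}:
\[
\cN(x,r)=\frac{\int_{B_r(x)}(r^2-|y-x|^2)|\nabla V|^2\,dy}{2\int_{B_r(x)}|V|^2}.
\]

\begin{lemma}\label{lem:freq}
Let $V\not\equiv0$ satisfy {\rm(S2)} and {\rm(S3)}, and let $B_r(x)\Subset D$. Then
$h(x,r)>0$, and
\begin{equation}\label{eq:freq}
r\partial_r\log h=2\cN,\qquad
r\partial_r\cN=\frac{2\int_{B_r(x)}|(y-x)\cdot\nabla V-\cN V|^2\,dy}{\int_{B_r(x)}|V|^2}.
\end{equation}
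\end{lemma}

\begin{proof}
Take $x=0$, and put $\varphi=(r^2-|y|^2)^+$, $H=\int_{B_r}|V|^2$ and
$J=\int\varphi|\nabla V|^2$. Testing (S2) with $\varphi$ gives
\begin{equation}\label{eq:outer}
\int\varphi|\nabla V^i|^2=2\int_{B_r}V^i\cdot(y\cdot\nabla V^i),
\end{equation}
so $rH'=nH+J$ by the divergence theorem. Testing (S3) with $\varphi y$ gives
\[
rJ'=2J+2\int_{B_r}|y|^2|\nabla V|^2=nJ+4\int_{B_r}|y\cdot\nabla V|^2 .
\]
Since $\cN=J/2H$, we obtain \eqref{eq:freq} wherever $h>0$. There $\log h$ is a
convex function of $\log r$, so it cannot tend to $-\infty$ at a positive radius.
Therefore
\begin{equation}\label{eq:three}
h(x,2r)^2\le h(x,r)\,h(x,4r)\qquad\text{whenever }B_{4r}(x)\Subset D .
\end{equation}
By \eqref{eq:three}, the open set of points near which $V$ vanishes a.e.\ is also
closed in $D$. Hence it is empty.
\end{proof}

For $B_{5R}(x)\Subset D$, put
$M(x,R)=\int_{B_{5R}(x)}|V|^2\big/\int_{B_R(x)}|V|^2$. By convexity, $M(x,R)$ is
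nondecreasing in $R$, and
\begin{equation}\label{eq:doub}
\frac{h(y,2r)}{h(y,r)}\le\frac{h(y,4R)}{h(y,2R)}\le M(x,R)
\qquad\text{for }y\in B_R(x),\ r\le2R .
\end{equation}

\subsection{The clean-up lemma}
If $f\ge0$ is subharmonic in a ball $B_r$, then
$\sup_{B_{r/2}}f\le2^n\fint_{B_r}f$. Consequently
\begin{equation}\label{eq:decay}
\fint_{B_{r/2}}f\le4^n\,\frac{|\{f>0\}\cap B_r|}{|B_r|}\fint_{B_r}f .
\end{equation}

\begin{lemma}\label{lem:ae}
If maps $V_k$ satisfying {\rm(S2)} and {\rm(S3)} converge in $L^2_\loc(D)$ to
$V\not\equiv0$, then $V\ne0$ a.e. This applies in particular to constant sequences.
\end{lemma}

\begin{proof}
The limit inherits \eqref{eq:three}, so it vanishes on no ball. It then inherits
\eqref{eq:doub} with finite constants, and $|V|^2$ is subharmonic. By
\eqref{eq:decay}, $\{V\ne0\}$ has positive lower density at every point. Lebesgue's
density theorem concludes the proof.
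\end{proof}

\begin{lemma}[Clean-up]\label{lem:clean}
For every $M_0$ there is $c>0$ with the following property. If $V\not\equiv0$
satisfies {\rm(S1)--(S3)}, $x\in K_j$ and $M(x,R)<M_0$, then for all $r\le R$
\begin{equation}\label{eq:clean}
\int_{B_r(x)}|V^j|^2\ge c\int_{B_r(x)}|V|^2,\qquad
\frac{|\{V^j\ne0\}\cap B_r(x)|}{|B_r|}\ge\frac c{4^nM_0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $q(y,r)=\int_{B_r(y)}|V^j|^2\big/\int_{B_r(y)}|V|^2$. We claim that, for some
$c\in(0,1)$,
\begin{equation}\label{eq:step}
M(y,r)<M_0\ \text{ and }\ q(y,r)<c\quad\Longrightarrow\quad q(y,r/2)\le q(y,r).
\end{equation}
Otherwise, after scaling, there are maps $V_k$ on $B_5$ with
\[
\int_{B_1}|V_k|^2=1,\quad\int_{B_5}|V_k|^2\le M_0,\quad
q_k(0,1)\to0,\quad q_k(0,\tfrac12)>q_k(0,1).
\]
A subsequence converges in $L^2_\loc(B_5)$ to a map $W$, and $W\ne0$ a.e.\ by Lemma
\ref{lem:ae}. Let $S_k=\{V_k^j\ne0\}\cap B_1$. By (S1),
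$\int_{S_k}|V_k|^2=q_k(0,1)\to0$. Hence $\int_{S_k}|W|^2\to0$, and so $|S_k|\to0$.
But \eqref{eq:decay} for $|V_k^j|^2$, together with \eqref{eq:doub}, gives
\[
q_k(0,\tfrac12)\le4^nM_0\,\frac{|S_k|}{|B_1|}\,q_k(0,1),
\]
which is a contradiction for large $k$.

Suppose now that $q(x,r)<c$ for some $r\le R$. The hypotheses of \eqref{eq:step}
then hold for all $y$ near $x$, and by iteration $q(y,2^{-l}r)<c$ for all $l$. On
the other hand, by (S1) and Lebesgue's theorem, $q(y,0^+)=1$ at almost every point
where $V^j\ne0$. So $V^j=0$ a.e.\ near $x$, contrary to $x\in K_j$. This proves the
first inequality. With \eqref{eq:doub} it gives
$\fint_{B_{r/2}(x)}|V^j|^2\ge\frac c{M_0}\fint_{B_r(x)}|V^j|^2>0$, and the second
follows from \eqref{eq:decay}.
\end{proof}

\subsection{Lipschitz continuity and compactness}
Two phases of comparable size force the frequency to be at least one. For related
scalar arguments see \cite{Re} and the references there.

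\begin{lemma}\label{lem:lip}
Let $V\in\cS(D)$ and $x\in D$. The maps $V_{x,r}$ are bounded in $H^1_\loc(\R^n)$
as $r\to0$, and each weak limit is homogeneous of degree $\gamma=\cN(x,0^+)$. If
$x\in\Gamma(V)$, then $\gamma\ge1$. Moreover, the estimate of Theorem
\ref{thm:S}{\rm(i)} holds, and $V=0$ on $\Gamma(V)$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:freq} and (S2). Let $W$ be a weak limit. Given
$\rho>0$, we have $\cN(x,2\rho r)-\cN(x,\rho r)\to0$, so the right side of the
second formula in \eqref{eq:freq} tends to zero at suitable radii in
$(\rho r,2\rho r)$. Hence $y\cdot\nabla V_{x,r}-\gamma V_{x,r}\to0$ in
$L^2(B_\rho)$, and $W$ is $\gamma$-homogeneous.

Let $x\in K_1\cap K_2$, say. By \eqref{eq:clean}, both $W^1$ and $W^2$ are nonzero.
By \eqref{eq:outer} and lower semicontinuity,
\[
\int_{B_1}(1-|y|^2)|\nabla W^i|^2\le2\gamma\int_{B_1}|W^i|^2 .
\]
In polar coordinates, this shows that the restriction $f_i$ of $|W^i|$ to the unit
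sphere has Rayleigh quotient at most $\gamma(\gamma+n-2)$. Since $f_1f_2=0$, the
same is true of every nontrivial combination of $f_1$ and $f_2$, and one such
combination has zero mean. The Poincar\'e inequality on the sphere gives
$\gamma(\gamma+n-2)\ge n-1$, that is, $\gamma\ge1$.

By \eqref{eq:freq}, $h(z,r)/r^2$ is therefore nondecreasing in $r$ for every
$z\in\Gamma(V)$. So $V=0$ a.e.\ on $\Gamma(V)$, which is thus a null set. Now let
$B_R(x)\Subset D$ and $y\in B_{R/4}(x)\setminus\Gamma(V)$, and put
$d=\min\{\dist(y,\Gamma(V)),R/4\}$. By (S4), $|\nabla V(y)|^2\le Cd^{-2}h(y,d)$,
which suffices if $d=R/4$. Otherwise, let $z\in\Gamma(V)$ be nearest to $y$. Then
\[
d^{-2}h(y,d)\le Cd^{-2}h(z,2d)\le CR^{-2}h(z,R/2)\le CR^{-2}h(x,R).
\]
Hence $V$ is locally Lipschitz, and it vanishes on $\Gamma(V)$ because
$h(z,0^+)=0$ there.
\end{proof}

Parts (i) and (ii) of Theorem \ref{thm:S} are now proved. Note that the $O_i$ are
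disjoint, and that $\{V^i\ne0\}\subset O_i$.

\begin{lemma}\label{lem:comp}
A sequence $V_k\in\cS(D)$ that is bounded in $L^2_\loc(D)$ has a subsequence
converging locally uniformly to some $V$. If $V\not\equiv0$, then:
\begin{enumerate}
\item[(a)] $V_k\to V$ in $H^1_\loc(D)$, and $V\in\cS(D)$;
\item[(b)] if $x_k\in K_j(V_k)$ and $x_k\to x\in D$, then $x\in K_j(V)$;
\item[(c)] the indicator function of $O_i(V_k)$ converges a.e.\ to that of $O_i(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $V_k$ are locally uniformly Lipschitz, so the subsequence exists. By Lemma
\ref{lem:ae}, $V\ne0$ a.e., and this gives (c). Near a point where $V\ne0$, the
$V_k$ are eventually harmonic. So $\nabla V_k\to\nabla V$ a.e., and by dominated
convergence in $L^2_\loc$. Hence (S1)--(S3) pass to the limit. For small $r$, the
constants $M(x_k,r)$ of $V_k$ are bounded, so \eqref{eq:clean} gives
$\int_{B_r(x)}|V^j|^2>0$. This is (b). By (b), a compact set that misses
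$\Gamma(V)$ eventually misses $\Gamma(V_k)$, which gives (S4).
\end{proof}

We denote this convergence by $V_k\to V$. In particular, blow-ups exist and are
homogeneous elements of $\cS(\R^n)$. A blow-up $W$ at a point of $\Gamma(V)$ has
$0\in\Gamma(W)$.

\section{Regularity of the free boundary}\label{sec:reg}

\subsection{Improvement of flatness}
Suppose that only two phases, labelled $1$ and $2$, are nonzero in $B_r(x)$, and
that $x\in\Gamma(V)$. For a triple $\theta=(a,b,p)$ with $|a|=|b|=1$ and $p\ne0$,
set
\[
G_\theta=(a\otimes p,\,0)\ \text{ in }O_1,\qquad
G_\theta=(0,\,-b\otimes p)\ \text{ in }O_2 .
\]
We say that $V$ is \emph{$\ep$-flat in $B_r(x)$ with respect to $\theta$} if
\[
\fint_{B_r(x)}|\nabla V-G_\theta|^2\le\ep^2|p|^2 .
\]

\begin{lemma}\label{lem:imp}
There are $\ep_1,C>0$ and $\tau\in(0,\frac14)$ with the following property. If
$V\in\cS(B_1)$ is $\ep$-flat in $B_1$ with respect to $(a,b,p)$, and
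$0<\ep\le\ep_1$, then $V$ is $\frac\ep2$-flat in $B_\tau$ with respect to a triple
$(a',b',p')$ such that
\[
|a'-a|+|b'-b|+|p'-p|/|p|\le C\ep .
\]
\end{lemma}

\begin{proof}
The constants $C$ and $\tau$ are fixed in Step 4. Suppose that the conclusion fails
for maps $V_k$ with $\ep_k\to0$. After rotations and multiplication by constants,
we may assume that $p=e_n$ and that $a,b$ are fixed. We often omit the index $k$,
and we write $B=B_{1/2}$.

\smallskip\noindent\emph{Step 1: coordinates.} Put
\[
w=a\cdot V^1-b\cdot V^2,\quad Z^1=V^1-(a\cdot V^1)a,\quad
Z^2=V^2-(b\cdot V^2)b,\quad Z=(Z^1,Z^2).
\]
Let $\ell=x_n+c_k$, with $c_k$ chosen so that $g=w-\ell$ has zero mean in $B$, and
put $X=(g,Z)$. By (S1), almost everywhere,
\[
|V|^2=w^2+|Z|^2,\quad
\nabla V^T\nabla V=\nabla w\otimes\nabla w+\nabla Z^T\nabla Z,\quad
|\nabla X|=|\nabla V-G_\theta| .
\]
Since $\cN(0,r)\ge1$, we have $2\int_{B_1}|V_k|^2\le\int_{B_1}|\nabla V_k|^2\le C$.
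So a subsequence converges as in Lemma \ref{lem:comp}. As $V_k(0)=0$ and
$\nabla X_k\to0$ in $L^2$, we get $w_k\to x_n$ and $Z_k\to0$ locally uniformly, and
$c_k\to0$.

The limit of $V_k$ has modulus $|x_n|$, and by Lemma \ref{lem:comp}(b) both of its
phases are nonzero. So the two half balls carry different phases. The triple
$(-a,-b,-p)$ defines the same $G_\theta$, so we may assume that phase $1$ is the
upper one. Thus, for every $\delta>0$ and all large $k$,
\begin{equation}\label{eq:strip}
B\cap\{x_n>\delta/2\}\subset O_1,\qquad B\cap\{x_n<-\delta/2\}\subset O_2 .
\end{equation}
In these two sets $X$ is harmonic.

\smallskip\noindent\emph{Step 2: linearization.} Substituting
$\nabla w=e_n+\nabla g$, we find
\[
T_Ve_n=e_n+2\nabla g+Q,\qquad Q=2\nabla X^T\partial_nX-|\nabla X|^2e_n .
\]
Each scalar component $f$ of $X$ contributes to $Q$ a vector of length
$|\nabla f|^2$, so $|Q|\le|\nabla X|^2$. By (S3), for every Lipschitz $\psi$ with
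compact support in $B$,
\begin{equation}\label{eq:lin}
\int\nabla g\cdot\nabla\psi=-\frac12\int Q\cdot\nabla\psi .
\end{equation}
The maps $\hat X_k=X_k/\ep_k$ are bounded in $H^1(B)$ by the Poincar\'e inequality,
because $g$ has zero mean and each $Z^i$ vanishes on a fixed open set. Let
$\hat X=(\hat g,\hat Z^1,\hat Z^2)$ be a weak limit. By \eqref{eq:lin}, $\hat g$ is
harmonic in $B$. By \eqref{eq:strip}, $\hat Z^1$ vanishes in the lower half ball
and is harmonic in the upper one, and the reverse holds for $\hat Z^2$. Both have
zero trace on $\{x_n=0\}$. Consequently
\begin{equation}\label{eq:limout}
\int\nabla\hat X:\nabla(\varphi\hat X)=0\qquad\text{for all }\varphi\in C_c^\infty(B).
\end{equation}

\smallskip\noindent\emph{Step 3: strong convergence.} Let
$0\le\varphi\in C_c^\infty(B)$. By (S2),
$\int\nabla w\cdot\nabla(\varphi w)+\nabla Z:\nabla(\varphi Z)=0$. Since
$w=\ell+g$ and $\int e_n\cdot\nabla(\varphi w)=0$, this reads
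\[
\int\nabla X:\nabla(\varphi X)=-\int\nabla g\cdot\nabla(\varphi\ell).
\]
Let $\ell_\delta=\max\{-\delta,\min\{\ell,\delta\}\}$. For large $k$, $g$ is
harmonic near the support of $\varphi(\ell-\ell_\delta)$, so on the right we may
replace $\ell$ by $\ell_\delta$. Then \eqref{eq:lin} with $\psi=\varphi\ell_\delta$
gives
\begin{equation}\label{eq:cacc}
\int\nabla X:\nabla(\varphi X)\le\frac12\int_{\{|x_n|<2\delta\}}\varphi|\nabla X|^2
+\frac\delta2\int|\nabla\varphi||\nabla X|^2 .
\end{equation}
Along a subsequence, let
$\beta=\lim\int\varphi(|\nabla\hat X_k|^2-|\nabla\hat X|^2)\ge0$. Divide
\eqref{eq:cacc} by $\ep_k^2$. The left side tends to $\beta$ by \eqref{eq:limout}.
Using lower semicontinuity outside the strip, we obtain
\[
\beta\le\frac12\Big(\beta+\int_{\{|x_n|<2\delta\}}\varphi|\nabla\hat X|^2\Big)
+C_\varphi\delta .
\]
Letting $\delta\to0$ gives $\beta=0$. So $\hat X_k\to\hat X$ in $H^1_\loc(B)$.

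\smallskip\noindent\emph{Step 4: the new triple.} By odd reflection and interior
estimates, there are vectors $\dot p$, $\dot a\perp a$ and $\dot b\perp b$ such
that, in $B_{1/4}$,
\begin{gather*}
\nabla\hat g=\dot p+O(|x|),\qquad
\nabla\hat Z^1=\dot a\otimes e_n+O(|x|)\ \text{ for }x_n>0,\\
\nabla\hat Z^2=-\dot b\otimes e_n+O(|x|)\ \text{ for }x_n<0 .
\end{gather*}
These vectors and the implied constants are bounded by dimensional constants. Let
$\theta_k=(a_k,b_k,p_k)$, where $p_k=e_n+\ep_k\dot p$ and $a_k,b_k$ are the unit
vectors along $a+\ep_k\dot a$ and $b+\ep_k\dot b$. This fixes $C$. In $O_1$ and
$O_2$ respectively,
\begin{align*}
\nabla V^1-a_k\otimes p_k&=a\otimes(\nabla g-\ep_k\dot p)
+(\nabla Z^1-\ep_k\dot a\otimes e_n)+O(\ep_k^2),\\
\nabla V^2+b_k\otimes p_k&=-b\otimes(\nabla g-\ep_k\dot p)
+(\nabla Z^2+\ep_k\dot b\otimes e_n)+O(\ep_k^2).
\end{align*}
By Step 3 and \eqref{eq:strip},
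$\limsup_k\ep_k^{-2}\fint_{B_\tau}|\nabla V_k-G_{\theta_k}|^2\le C_1\tau^2$, with
$C_1$ dimensional. If $\tau$ is chosen with $C_1\tau^2<\frac14$, the conclusion
holds for large $k$. This is a contradiction.
\end{proof}

\subsection{The regular part is a hypersurface}
Define $\alpha\in(0,1)$ by $\tau^\alpha=\frac12$.

\begin{proposition}\label{prop:flat}
There is $\ep_0>0$ with the following property. Let $V\in\cS(B_1)$ be $\ep_0$-flat
in $B_1$ with respect to $(a,b,e_n)$. Then, in the cylinder
$\mathcal C=\{|x'|<\frac18,\ |x_n|<\frac18\}$, the set $\Gamma(V)$ is a
$C^{1,\alpha}$ graph $x_n=f(x')$ with $|\nabla f|\le1$. It is contained in $\cR(V)$,
and the conclusions of Theorem \ref{thm:S}{\rm(iii)} hold at each of its points.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(V)$. For $x\in\Gamma\cap B_{1/2}$, $V$ is $2^{n/2}\ep_0$-flat
in $B_{1/2}(x)$. Iterate Lemma \ref{lem:imp} on the balls $B_{\tau^l/2}(x)$. The
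triples converge geometrically to some $\theta_x=(a_x,b_x,p_x)$ within $C\ep_0$ of
$(a,b,e_n)$, and
\begin{equation}\label{eq:camp}
\fint_{B_r(x)}|\nabla V-G_{\theta_x}|^2\le C\ep_0^2r^{2\alpha}
\qquad\text{for }r\le\tfrac12 .
\end{equation}
Let $y\in B_{1/4}\setminus\Gamma$, and let $x\in\Gamma$ be nearest to $y$. The ball
$B_{|y-x|}(y)$ lies in a single $O_i$, so $\nabla V-G_{\theta_x}$ is harmonic in it.
The mean value property and \eqref{eq:camp} give
\begin{equation}\label{eq:point}
|\nabla V(y)-G_{\theta_x}(y)|\le C\ep_0|y-x|^\alpha .
\end{equation}

In particular, for small $\ep_0$, the Lipschitz function $w=a\cdot V^1-b\cdot V^2$
satisfies $|\nabla w-e_n|\le\frac14$ a.e.\ in $B_{1/4}$. Since $w(0)=0$, the set
$\{w=0\}\cap\mathcal C$ is the graph of a $\frac13$-Lipschitz function $f$, and it
contains $\Gamma\cap\mathcal C$. Each side of the graph is connected and misses
$\Gamma$, so it lies in one $O_i$. The two indices differ because $0\in\Gamma$.
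Hence $\Gamma\cap\mathcal C$ is the whole graph, and each side has density at least
a dimensional constant at its points.

Now compare \eqref{eq:camp} at two nearby points $x,z$ of the graph, on each side
within $B_{|x-z|}(x)$. This shows that $a_x\otimes p_x$ and $b_x\otimes p_x$ are
locally $C^\alpha$ functions of $x$. Therefore, for \emph{every} $x$ on the graph
and all $y\notin\Gamma$ near $x$, \eqref{eq:point} gives
$|\nabla V(y)-G_{\theta_x}(y)|\le C|y-x|^\alpha$. It follows that
$\nabla V^T\nabla V\to p_x\otimes p_x$ at $x$, and that
\[
a_x\cdot V^1(y)-b_x\cdot V^2(y)=p_x\cdot(y-x)+O(|y-x|^{1+\alpha}).
\]
The left side vanishes on $\Gamma$. So $f$ is differentiable, and the graph has
normal $p_x$, whose direction is a $C^\alpha$ function of $x$. Finally, the gradient
limits show that $V(x+r\,\cdot)/r$ converges to a two-plane map.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $V_k\to V$, $x_k\in\Gamma(V_k)$ and $x_k\to x\in\cR(V)$. Let $(a,b,p)$ be the
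triple of a two-plane blow-up of $V$ at $x$. Then there are $r,\mu>0$ such that, for
large $k$, $V_k$ is $\ep_0$-flat in $B_r(x_k)$ with respect to $(a,b,\mu p)$. In
particular, $x_k\in\cR(V_k)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:comp} to the blow-up sequence. By part (b), for a suitable
small $r$ the ball $\overline{B_r(x)}$ meets only two of the supports of $V$. By
(a) and (c), we may also arrange that $V$ is $\frac{\ep_0}2$-flat in $B_r(x)$ with
respect to some $(a,b,\mu p)$. Now apply Lemma \ref{lem:comp} in the same way to
$V_k\to V$, and then Proposition \ref{prop:flat}.
\end{proof}

For a constant sequence, Lemma \ref{lem:stab} and Proposition \ref{prop:flat} give
Theorem \ref{thm:S}(iii). Together with Lemma \ref{lem:comp}(b), the lemma also
shows that
\begin{equation}\label{eq:usc}
V_k\to V,\quad x_k\in\Sigma(V_k),\quad x_k\to x\in D
\quad\Longrightarrow\quad x\in\Sigma(V).
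\end{equation}

\subsection{Hausdorff dimension of the singular set}
We use Federer's reduction, which rests here on two remarks about a homogeneous
$W\in\cS(\R^n)$ of degree $\gamma$.

(A) \emph{A blow-up of $W$ at $x\ne0$ is invariant in the direction $x$.} Indeed,
Euler's identity gives $x\cdot\nabla W_{x,r}=r(\gamma W_{x,r}-y\cdot\nabla W_{x,r})\to0$.

(B) \emph{If $W$ depends on one variable and $\Gamma(W)\neq\emptyset$, then $W$ is a
two-plane map.} Indeed, $W$ is nonzero, hence harmonic, on both open half lines, and
these must carry different phases. So $W$ is linear on each of them, and (S3) says
that $|W'|$ is constant.

\begin{proof}[Proof of Theorem \ref{thm:S}{\rm(iv)}]
Suppose that $\cH^\sigma(\Sigma(V))>0$ for some $\sigma>n-2$. We recall three facts
on the Hausdorff content $\cH^\sigma_\infty$ (see \cite[\S3 and Appendix A]{Si}). It
has the same null sets as $\cH^\sigma$. It is upper semicontinuous under Hausdorff
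convergence of compact sets. At $\cH^\sigma$-almost every point $x$ of a set $S$, we
have $\limsup_{r\to0}r^{-\sigma}\cH^\sigma_\infty(S\cap B_r(x))>0$.

Blow up at such a point of $\Sigma(V)$, along radii that realize the upper limit.
By \eqref{eq:usc}, we obtain a homogeneous $W$ with $\cH^\sigma(\Sigma(W))>0$. If
$W$ is invariant along a subspace $L$ with $\dim L\le n-2$, then $\cH^\sigma(L)=0$,
so we can repeat the operation at a point $x\notin L$. By (A), the new map is
invariant along $L\oplus\R x$. After finitely many steps we reach a homogeneous map
of one variable with nonempty singular set. This contradicts (B).
\end{proof}

\section{Existence and regularity for the initial problem}\label{sec:end}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
Let $(A_i)$, $U$ and $V$ be as in Section \ref{sec:ext}, so that $n=N+2$. Let
$\omega_i$ be the complement in $\Omega$ of the supports of the $U^j$, $j\ne i$.
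Then $O_i=\omega_i\times\R^2$ and $\Gamma(V)=\Gamma\times\R^2$.

\smallskip\noindent\emph{Step 1: $V\in\cS(\Omega\times\R^2)$.} By Lemmas
\ref{lem:lift} and \ref{lem:ae}, $U\ne0$ a.e. Hence the $\omega_i$ are disjoint,
$A_i=\{U^i\ne0\}$ a.e., and $\omega_i\subset A_i$ a.e. Thus
$C_c^\infty(\omega_i)\subset\widetilde H(A_i)$, and \eqref{eq:weak} gives
$-\Delta U^i=\Lambda_iU^i$ in $\omega_i$. By \eqref{eq:lift}, this is (S4).

Theorem \ref{thm:S} now applies. In particular, $U$ is locally Lipschitz,
$\{U^i\ne0\}\subset\omega_i$, and $A_i=\omega_i$ a.e. The open set $\omega_i$ lies in
$\Omega\cap\overline{\{U^i\ne0\}}$. The interior of the latter set misses every open
set $\{U^j\ne0\}$, $j\ne i$, and hence its closure. So this interior is $\omega_i$.

\smallskip\noindent\emph{Step 2: optimality.} We claim that
$\widetilde H(\omega_i)=H^1_0(\omega_i)$. Recall that quasi every point is a
Lebesgue point of a function $u\in H^1(\R^N)$ \cite[\S4.8]{EG}. Recall also that
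$u\in H^1_0(\omega)$ if and only if its Lebesgue value vanishes quasi everywhere
outside the open set $\omega$ \cite[Theorem 9.1.3]{AH}.

Let $u\in\widetilde H(\omega_i)$. Its Lebesgue value vanishes quasi everywhere
outside $\Omega$. Each $x\in\Omega\setminus\omega_i$ lies in the support of some
$U^j$ with $j\ne i$. By Theorem \ref{thm:S}(ii), $u$ vanishes on a set of positive
lower density at $x$, so its Lebesgue value at $x$ is zero if it exists. This proves
the claim.

Consequently $\lambda_k(\omega_i)=\tilde\lambda_k(A_i)$ for all $k$, and the $u^i_j$
are Dirichlet eigenfunctions of $\omega_i$. The relaxed minimum is at most
\eqref{eq:P}, so $(\omega_i)$ solves \eqref{eq:P} and the two values agree. In
particular, any solution of \eqref{eq:P} can be taken as $(A_i)$.

\smallskip\noindent\emph{Step 3: the free boundary.} A translation in $(s,t)$
multiplies $V$ by a constant and rotates each phase. Hence $\cR(V)=\cR\times\R^2$ and
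$\Sigma(V)=\Sigma\times\R^2$, where $\Sigma=\Gamma\setminus\cR$. By Theorem
\ref{thm:S}(iv), $\dim_\cH\Sigma\le N-2$. The normals to $\cR(V)$ lie in
$\R^N\times\{0\}$. So Theorem \ref{thm:S}(iii) shows that $\cR$ is relatively open
and is locally a $C^{1,\alpha}$ hypersurface separating two cells. Moreover, at each
of its points,
\begin{equation}\label{eq:pp}
\nabla U^T\nabla U\to p\otimes p\quad\text{from both sides, with $p\ne0$ normal to }\cR .
\end{equation}
The trace of \eqref{eq:pp} is \eqref{eq:refl}. Clearly $\dim_\cH\Gamma\le N-1$.

\smallskip\noindent\emph{Step 4: the identity \eqref{eq:E}.} Testing \eqref{eq:EL}
with radial fields gives, for a.e.\ $r$,
\[
\int_{B_r(x_0)}\big((2-N)|\nabla U|^2+N\Psi\big)
=r\int_{\partial B_r(x_0)}\big(2|\partial_rU|^2-|\nabla U|^2+\Psi\big).
\]
Inserting this into the derivative of $E$ yields \eqref{eq:E} for a.e.\ $r$. By
\eqref{eq:pp}, the locally bounded matrix $\nabla U^T\nabla U$ extends continuously
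to $\Omega\setminus\Sigma$, and $\cH^{N-1}(\Sigma)=0$. With this extension, the right
side of \eqref{eq:E} is continuous in $r$. So \eqref{eq:E} holds for every $r$.

\smallskip\noindent\emph{Step 5: the fixed boundary.} Dirichlet eigenfunctions of a
bounded open set are bounded. By comparison, $|U|\le C\zeta$, where
$\zeta\in H^1_0(\Omega)$ solves $-\Delta\zeta=1$. Under a uniform exterior ball
condition, the usual barrier gives $\zeta\le C\dist(\cdot,\partial\Omega)$. Theorem
\ref{thm:S}(i) at $(x,0,0)$, with $R=\frac12\dist(x,\partial\Omega)$, then bounds
$|\nabla U(x)|$ uniformly. So $U$ is Lipschitz in $\R^N$.

Only the planar statements remain to be proved.

\subsection{The planar case}
Let $N=2$, write $z=\rho e^{\mathrm i\vartheta}$, and suppose that $0\in\Sigma$. Put
$U_r=U(r\,\cdot)/\sqrt{h(0,r)}$. By \eqref{eq:lift}, the blow-ups of $V$ at the origin
do not depend on $(s,t)$, and they are the limits $U_0$ of the maps $U_r$. By (A) and
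(B), $U_0$ has no singular point with $z\ne0$. Applying \eqref{eq:usc} along the radii
$r=|z_k|$, we see that no sequence $z_k\in\Sigma\setminus\{0\}$ tends to $0$. Hence
$\Sigma$, which is closed in $\Omega$, is locally finite.

\smallskip\noindent\emph{The blow-ups.} Let $\gamma=\cN(0,0^+)$. Since $U_0$ has at
least two phases, it vanishes somewhere on the unit circle. On each maximal sector
where it does not vanish, it is harmonic and $\gamma$-homogeneous. So it equals
$v\rho^\gamma\sin\gamma(\vartheta-\vartheta_0)$ there, for some vector $v\neq0$, and
the sector has opening $\pi/\gamma$. As $U_0\ne0$ a.e., there are exactly
$\nu=2\gamma$ sectors.

Consider the Hopf differential $\Phi=\partial_zU\cdot\partial_zU$, and define
$\Phi_r,\Phi_0$ likewise from $U_r,U_0$. The second identity in \eqref{eq:EL} reads
$\partial_{\bar z}\Phi=-\frac14\partial_z\Psi$, so
$\partial_{\bar z}\Phi_r=O(r^2)$ locally uniformly. Along a blow-up sequence,
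$\Phi_r\to\Phi_0$ in $L^1_\loc$. Hence the convergence is locally uniform, and
$\Phi_0$ is holomorphic. On each sector,
$\Phi_0=-\frac14\gamma^2|v|^2e^{-\mathrm i\nu\vartheta_0}z^{\nu-2}$. Therefore $|v|$ is
the same on all sectors, $\Phi_0=c_0z^{\nu-2}$ with $c_0\ne0$, and the zero rays of
$U_0$ are those on which $c_0z^\nu<0$. If $\nu=2$, then $U_0$ is a two-plane map. So
$\nu\ge3$.

\smallskip\noindent\emph{Uniqueness of the rays.} By compactness, $|\Phi_r|$ is
bounded below on the unit circle for small $r$. Hence
$\partial_{\bar z}\Phi/\Phi$ is bounded in a small disc around $0$. We apply Carleman's
similarity principle. The Cauchy transform $\chi$ of this quotient is continuous, and
$e^{-\chi}\Phi$ is holomorphic and not identically zero. So $\Phi=(c+o(1))z^l$ for some
$c\ne0$ and some integer $l$. It follows that $l=\nu-2$ and that every $c_0$ is a
positive multiple of $c$. All blow-ups thus vanish on the same $\nu$ rays
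$\{cz^\nu<0\}$.

\smallskip\noindent\emph{The arcs.} As $z\to0$ in $\Gamma$, the point $z/|z|$
approaches these rays, so $\arg(cz^\nu)\to\pi$. Let $\xi\in\mathbb C$ be a unit tangent
to $\Gamma$ at $z$. By \eqref{eq:pp}, $\Phi(z)\xi^2=-\frac14|p|^2<0$, so
$\arg(cz^{\nu-2}\xi^2)\to\pi$. Hence $\xi$ is asymptotically radial. For small $\rho_0$,
the map $z\mapsto|z|$ from $\Gamma\cap\{0<|z|<\rho_0\}$ to $(0,\rho_0)$ is therefore a
proper local diffeomorphism, hence a finite covering. So this set consists of finitely
many arcs that end at $0$. Each is $C^1$ up to $0$ and tangent there to one of the rays.

Suppose that two arcs are tangent to the same ray, with unit vector $e$. Along a blow-up
sequence we find points $z_r\ne z_r'$ on the unit circle which lie on the rescaled arcs
and tend to $e$. By (A) and (B), $e$ is a regular point of $U_0$, with tangent line
$\R e$. By Lemma \ref{lem:stab} and Proposition \ref{prop:flat}, in a neighbourhood of
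$z_r$ of fixed size, the rescaled free boundary is a graph over $\R e$ of slope at most
$1$. This is impossible, because $z_r'-z_r$ is asymptotically orthogonal to $e$.

Finally, suppose that no arc is tangent to a given ray. Near $0$, a sector around this
ray then lies in one cell $\omega_i$, so $U_0$ is harmonic across the ray. Thus
$U_0^i=v\rho^\gamma\sin\gamma(\vartheta-\vartheta_0)$ on both sides of it, and the
eigenfunction $v\cdot U^i$ changes sign across it, arbitrarily near $0$. This cannot
happen if $k_i=1$, since then $U^i\ge0$. The proof of Theorem \ref{thm:B} is complete.
\qed

\appendix
\section{An optimal partition with unequal angles}

\begin{proposition}
Let $\Omega=(0,\pi)^2$, $m=2$ and $(k_1,k_2)=(3,1)$. There is a function $F$ satisfying
{\rm(F1)} and {\rm(F2)} such that, in every solution of \eqref{eq:P}, $\omega_2$ is a.e.\
one of the four quarter squares of $\Omega$, and $\omega_1$ is a.e.\ its complement. The
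interface then forms the angles $\pi/2$ and $3\pi/2$ at the centre.
\end{proposition}

\begin{proof}
The eigenvalues of $\Omega$ begin with $2,5,5,8,10$, and the fourth eigenfunction
$\psi$ is a multiple of $\sin2x\sin2y$. Given a partition, put
$\mu_1=\lambda_3(\omega_1)$, $\mu_2=\lambda_1(\omega_2)$ and
$s=\max\{\mu_1,\mu_2\}-8$. Let $f_1,f_2,f_3$ be the first three eigenfunctions of
$\omega_1$, and $f_4$ the first one of $\omega_2$. Their span contains a unit vector
$v$ orthogonal to the first three eigenfunctions of $\Omega$. Write $v=v_1+v_2$ with
$v_i\in H^1_0(\omega_i)$, and put $t=\int v_2^2$. Then
\begin{equation}\label{eq:eight}
8\le\int|\nabla v|^2\le(1-t)\mu_1+t\mu_2 ,
\end{equation}
and in particular $s\ge0$.

Consider a sequence of partitions with $s\to0$, and pass to weak limits in $H^1_0$,
keeping the same notation. Then $v=\pm\psi$, and $f_jf_4=0$ for $j\le3$. On each open
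quarter, $v_2/v$ is an $H^1_\loc$ function with values in $\{0,1\}$, hence a constant. So
on each quarter either $v=v_1$ and $f_4=0$, or $v=v_2$ and $f_1=f_2=f_3=0$. The second
case occurs at least once, since $f_4\not\equiv0$. The first occurs at least three times.
Indeed, the Rayleigh quotient is at most $8$ on the span of $f_1,f_2,f_3$, whereas a union
of two quarters has $\tilde\lambda_3\in\{13,20\}$. Therefore $t\to\frac14$. Applied to a
constant sequence, this argument also shows that a partition with $s=0$ has $t=\frac14$
and has the stated form.

By \eqref{eq:eight}, we have $|\mu_1-\mu_2|\le Cs$ for small $s$, and
\[
32-3\mu_1-\mu_2\le|4t-1|\,|\mu_1-\mu_2|=o(s).
\]
The left side is always at most $32$. Hence there is a continuous nondecreasing function
$\sigma\ge0$ on $[0,\infty)$, with $\sigma(0)=0$, such that
$32-3\mu_1-\mu_2<s\sigma(s)$ for all partitions with $s>0$. Put
\[
\eta(s)=\int_0^{2s^+}\sigma,\qquad
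F(\mu_1,\mu_2)=3\mu_1+\mu_2+\eta(\mu_1-8)+\eta(\mu_2-8).
\]
This $F$ satisfies (F1) and (F2). Since $\eta(s)\ge s\sigma(s)$, every partition with
$s>0$ has cost greater than $32$. The partition into a quarter and the remaining L-shaped
set has $\mu_1\le8=\mu_2$, so its cost is at most $32$. Thus every minimizer has $s=0$.
\end{proof}

\end{document}
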